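\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\vdeg}{\mathop{\rm vdeg}\nolimits}
\newcommand{\grad}{\mathop{\rm grad}\nolimits}
\newcommand{\tp}{^{\rm top}}
\newcommand{\w}{{\bf w}}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Tame automorphisms admit no Shestakov-Umirbaev reductions of types II and III}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, and write $\kx=k[x_1,x_2,x_3]$. For a nonzero polynomial $f$, let $\bar f$ be its highest homogeneous part. Suppose that $f,g\in\kx$ are algebraically independent and have total degrees $2n$ and $3n$. Let $\phi$ be an element of $k[f,g]$ such that $\bar\phi\notin k[\bar f,\bar g]$. Such elements arise from cancellation in expressions like $g^2-f^3$. The inequality of Shestakov-Umirbaev~\cite[Theorem 3]{SU1} gives
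\begin{equation}\label{eq:old}
\deg\phi\geq n+\deg(df\wedge dg).
\end{equation}
This does not prevent $\phi$ from having degree at most $\deg f$. That possibility is responsible for much of the complexity of the theory of tame automorphisms, which we now recall.

We identify an automorphism $F$ of the $k$-algebra $\kx$ with the triple $(f_1,f_2,f_3)$ of the images of the variables. The triple $(\deg f_1,\deg f_2,\deg f_3)$ is the {\it multidegree} of $F$, and its sum is denoted by $\deg F$. An {\it elementary operation} replaces one component $f_i$ by $\alpha f_i+P$, where $\alpha\in k^\times$ and $P$ is a polynomial in the other two components. It is an {\it elementary reduction} if it lowers $\deg F$. We call $F$ {\it tame} if it is obtained from $(x_1,x_2,x_3)$ by elementary operations. The solution of the Nagata conjecture rests on the following result of~\cite{SU2}.

\begin{thm}[Shestakov-Umirbaev]\label{thm:SU}
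Every tame automorphism $F$ with $\deg F>3$ admits an elementary reduction, or a reduction of one of the types I, II, III and IV.
\end{thm}

In a reduction of type I, one adds a scalar multiple of one component to another, keeping the multidegree, and then performs an elementary reduction. In the other three types, two components are modified first, and in types III and IV this may raise the degree. Each of these three types involves $f$, $g$ and $\phi$ as above with $\deg\phi\leq 2n$.

It is then natural to ask which of the four types actually occur. Tame automorphisms admitting reductions of type I were given in~\cite{SU2}, by van den Essen, Makar-Limanov and Willems~\cite{EMW}, and by Kuroda~\cite{K2}. Kuroda~\cite{K3} rebuilt the theory for weighted degrees, and showed that no tame automorphism admits a reduction of type IV. The theory was later recast geometrically by Lamy~\cite{Lamy}, and the Nagata conjecture was recently proved in characteristic $p\geq7$ by Kuroda~\cite{K4}. To our knowledge, however, it has remained open since~\cite{SU2} whether a tame automorphism can admit a reduction of type II or III.

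In this paper, we answer this question in the negative. We prove in Theorem~\ref{thm:main} that, if $f$ and $g$ are components of a tame automorphism, then
\begin{equation}\label{eq:new}
\deg\phi\geq 2n+2.
\end{equation}
Equality occurs for every odd $n\geq3$. It follows that types II, III and IV can all be deleted from Theorem~\ref{thm:SU}, and the corresponding statement holds for all positive weights. In particular, every tame automorphism can be brought to an affine one by elementary operations which never raise the degree of any component. We also deduce that $(4,5,6)$ is not the multidegree of a tame automorphism, a case left open by Kara\'s~\cite{Karas}.

Our method comes from Kuroda's proof~\cite{K1} of the Shestakov-Umirbaev inequality. There, the identity $da\wedge dP=(\partial P/\partial b)\,da\wedge db$ for $P\in k[a,b]$ is used to bound $\deg P$ from below. We use the same identity to follow the degrees of the three $2$-forms $df_i\wedge df_j$ through successive reductions. If (\ref{eq:new}) fails, then $df\wedge dg$ has small degree, which forces the other two $2$-forms to have large degree. We show that this leads to a condition which reproduces itself under reduction, so that the reduction process cannot terminate.

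Section~\ref{sect:forms} collects the estimates for $2$-forms, and Section~\ref{sect:SU} recalls the reduction theorem in the form we need. The descent is carried out in Section~\ref{sect:descent}. We prove the inequality in Section~\ref{sect:main}, and derive its consequences in Section~\ref{sect:appl}.

We point out that (\ref{eq:new}) is false for general pairs. Birch, Chowla, Hall and Schinzel~\cite{BCHS} found $A,B\in{\bf Q}[t]$ of degrees $10$ and $15$ with $\deg(B^2-A^3)=6$. For $f=x_2^2A(x_1)$ and $g=x_2^3B(x_1)$, we get $\deg(g^2-f^3)=\deg f$. We make no claim about components of automorphisms which are not tame. The substitution used in Case 3 of Section~\ref{sect:main} is modelled on the example of type I in~\cite{SU2}. A similar one appears in the work of Elkies~\cite{Elkies} on small values of $x^3-y^2$.

\section{Degrees of $2$-forms}\label{sect:forms}

Let $\Gamma$ be a totally ordered additive group, which we may enlarge to a ${\bf Q}$-vector space. Fix $\w=(w_1,w_2,w_3)\in\Gamma^3$ with $w_i>0$ for each $i$, and put
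$$
|\w|=w_1+w_2+w_3,\qquad \ep=\min\{w_1,w_2,w_3\}.
$$
From now on, $\deg f$ and $\bar f$ refer to the grading in which $x_i$ has degree $w_i$. The degrees of nonzero polynomials form a well-ordered set by Dickson's lemma. We write $f\approx g$ if $f\in k^\times g$. A {\it multiple} of an element of $\Gamma$ always means an integer multiple.

As in~\cite{K1}, the degree of a differential form $\sum_If_I\,dx_I$ is the maximum of $\deg f_I+\sum_{i\in I}w_i$. For nonconstant $a_1,\ldots,a_r\in\kx$, we have
$$
\deg(da_1\wedge\cdots\wedge da_r)\leq\deg a_1+\cdots+\deg a_r,
$$
with equality if and only if $\bar a_1,\ldots,\bar a_r$ are algebraically independent. The Jacobian of an automorphism $F$ is a nonzero constant. Hence, $\deg F>|\w|$ whenever $\bar f_1,\bar f_2,\bar f_3$ are algebraically dependent.

Let $a,b\in\kx$ be algebraically independent. We put
$$
e(a,b)=\deg(da\wedge db),\qquad\text{so that}\qquad 2\ep\leq e(a,b)\leq\deg a+\deg b.
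$$
We regard each nonzero $P\in k[a,b]$ as a polynomial in $a$ and $b$, with partial derivatives $P_a$ and $P_b$. Let $\vdeg P$ be the maximum of $i\deg a+j\deg b$ over the monomials $a^ib^j$ of $P$, and let $P\tp$ be the sum of the terms attaining this maximum.

If $\bar a$ and $\bar b$ are algebraically dependent, then $\bar b^p=\lambda\bar a^q$ for some $\lambda\in k^\times$ and coprime $p,q\geq1$ by~\cite[Lemma 3.4]{K1}. In this case, we put
$$
\ell(a,b)=p\deg b=q\deg a,
$$
and define $\mu(P)$ to be the exponent of $b^p-\lambda a^q$ in $P\tp$. If $\bar a$ and $\bar b$ are algebraically independent, we put $\mu(P)=0$. Whenever $\mu(P)=0$, we have $\deg P=\vdeg P$ and $\bar P=P\tp(\bar a,\bar b)$. In the dependent case, Kuroda's inequality~\cite[Theorem 2.1 and Proposition 3.2]{K1} gives the first of the following estimates, and the second is clear:
\begin{equation}\label{eq:K}
\deg P\geq\vdeg P-\mu(P)\bigl(\deg a+\deg b-e(a,b)\bigr),\qquad \vdeg P\geq\mu(P)\ell(a,b).
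\end{equation}

The pair $(a,b)$ is said to be {\it reduced} if $\bar a\notin k[\bar b]$ and $\bar b\notin k[\bar a]$. Assume that $(a,b)$ is reduced and that $\bar a,\bar b$ are algebraically dependent. Then $p,q\geq2$. So neither of $\deg a$ and $\deg b$ is a multiple of the other, and
\begin{equation}\label{eq:ell}
\ell(a,b)\geq2\max\{\deg a,\deg b\}>\deg a+\deg b.
\end{equation}

\begin{lem}\label{lem:cancel}
If $(a,b)$ is reduced and $\mu(P)\geq1$, then the following hold.

{\rm (i)} $\deg P\geq\ell(a,b)-\deg a-\deg b+e(a,b)>e(a,b)$.

{\rm (ii)} $\deg(aP_a)\geq\ell(a,b)$ and $\deg(bP_b)\geq\ell(a,b)$.
\end{lem}
\begin{pf}
Part (i) follows from (\ref{eq:K}) and (\ref{eq:ell}). Since $k$ has characteristic zero, we have $\vdeg(bP_b)=\vdeg P$ and $\mu(bP_b)=\mu(P)-1$. Hence,
$$
\deg(bP_b)\geq\mu(P)\ell(a,b)-(\mu(P)-1)(\deg a+\deg b)\geq\ell(a,b).
$$
The same argument applies to $aP_a$.
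\end{pf}

For an automorphism $(a,b,c)$, we define
$$
\Lambda(a,b;c)=e(a,c)+\deg b-e(a,b).
$$
For $P\in k[a,b]$, we have $da\wedge d(c-P)=da\wedge dc-P_b\,da\wedge db$. Therefore,
\begin{equation}\label{eq:rule}
\Lambda(a,b;c-P)=\max\{\Lambda(a,b;c),\deg(bP_b)\}\quad\text{if}\quad\Lambda(a,b;c)\neq\deg(bP_b).
\end{equation}
We often use this together with two obvious remarks. If $P\tp\approx b^j$ with $j\geq1$, then $\deg(bP_b)=\deg P$. If $P\tp\approx a^i$, then $\deg(bP_b)<\deg P$.

\begin{lem}\label{lem:forms}
Let $(a,b,c)$ be an automorphism.

{\rm (i)} If $\Lambda(a,b;c)>\deg c$, then $e(a,c)+\deg b=e(b,c)+\deg a$, that is, $\Lambda(a,b;c)=\Lambda(b,a;c)$.

{\rm (ii)} We have $e(a,b)+e(a,c)\geq\deg a+|\w|$.
\end{lem}
\begin{pf}
(i) By~\cite[Theorem 5.2]{K1}, which generalizes~\cite[Lemma 5]{SU1}, the maximum of
$$
e(a,b)+\deg c,\qquad e(a,c)+\deg b,\qquad e(b,c)+\deg a
$$
is attained at least twice. By assumption, the first is less than the second.

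(ii) Put $X=\grad a\times\grad b$ and $Y=\grad a\times\grad c$. Up to sign, their entries are the coefficients of $da\wedge db$ and $da\wedge dc$. So we have
$$
\deg X_j\leq e(a,b)-|\w|+w_j,\qquad\deg Y_j\leq e(a,c)-|\w|+w_j.
$$
Moreover, $X\times Y=J\grad a$, where $J\in k^\times$ is the Jacobian of $(a,b,c)$. Comparing the $i$-th entries, we get
$$
\deg(\partial a/\partial x_i)+w_i\leq e(a,b)+e(a,c)-|\w|.
$$
The maximum of the left-hand side over $i$ is $\deg a$.
\end{pf}

Let $(a,b,c)$ be an automorphism. We call the component $c$ {\it reducible} if $\deg(c-P)<\deg c$ for some $P\in k[a,b]$, and {\it minimal} otherwise. If $c$ is reducible, a {\it best approximation} of $c$ is an element $P\in k[a,b]$ for which $\deg(c-P)$ is least. Then $\bar P=\bar c$, and $c-P$ is minimal in $(a,b,c-P)$. We use the same terms for the other components.

\section{Shestakov-Umirbaev reductions}\label{sect:SU}

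Following~\cite{K3}, we say that automorphisms $F=(f_1,f_2,f_3)$ and $G=(g_1,g_2,g_3)$ satisfy the {\it Shestakov-Umirbaev condition} if the following hold.

\medskip
(SU1) $g_1=f_1+\alpha_1f_3^2+\alpha_2f_3$ and $g_2=f_2+\alpha_3f_3$ for some $\alpha_1,\alpha_2,\alpha_3\in k$, and $g_3-f_3\in k[g_1,g_2]$.

(SU2) $\deg f_1\leq\deg g_1$ and $\deg f_2=\deg g_2$.

(SU3) $\bar g_1^2\approx\bar g_2^s$ for some odd $s\geq3$.

(SU4) $\deg f_3\leq\deg g_1$ and $\bar f_3\notin k[\bar g_1,\bar g_2]$.

(SU5) $\deg g_3<\deg f_3$.

(SU6) $\deg g_3<\deg g_1-\deg g_2+e(g_1,g_2)$.
\medskip

We use Theorem~\ref{thm:SU} in the following form~\cite[Theorem 2.1]{K3}.

\begin{thm}[Shestakov-Umirbaev, Kuroda]\label{thm:K}
Let $F$ be a tame automorphism with $\deg F>|\w|$ which has no reducible component. Then, after a permutation of the components of $F$, there exists $G$ such that $F$ and $G$ satisfy the Shestakov-Umirbaev condition.
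\end{thm}

Call a tame automorphism $(f,g,z)$ {\it exceptional} if $\deg f=2\delta$ and $\deg g=3\delta$ for some $\delta\in\Gamma$, and there exists a nonzero $\phi\in k[f,g]$ with
$$
\bar\phi\notin k[\bar f,\bar g]\qquad\text{and}\qquad\deg\phi\leq2\delta+\ep.
$$
Our goal is to show that there are no exceptional automorphisms. For the induction, we call a tame automorphism $F$ {\it admissible} if no exceptional automorphism has degree less than $\deg F$. Every tame automorphism of degree at most $\deg F$ is then admissible as well.

Part (i) of the next lemma is known (cf.~\cite{K3}). We include its short proof.

\begin{lem}\label{lem:SU}
Assume that $F$ and $G$ satisfy the Shestakov-Umirbaev condition.

{\rm (i)} We have $\deg G<\deg F$ and $e(g_2,f_3)\geq\deg g_1+e(g_1,g_2)$.

{\rm (ii)} If $F$ is admissible, then $\alpha_1=\alpha_3=0$ and $\deg f_2<\deg f_3\leq\deg f_1=\deg g_1$.
\end{lem}
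\begin{pf}
The pair $(g_1,g_2)$ is reduced, and $\ell(g_1,g_2)=2\deg g_1$. Put $P=f_3-g_3\in k[g_1,g_2]$. By (SU4) and (SU5), we have $\bar P=\bar f_3\notin k[\bar g_1,\bar g_2]$, so $\mu(P)\geq1$.

(i) For $\{i,j\}=\{1,2\}$, condition (SU6) gives
$$
\Lambda(g_i,g_j;g_3)\leq\deg G-e(g_1,g_2)<2\deg g_1.
$$
Hence, $\Lambda(g_i,g_j;f_3)\geq2\deg g_1$ by Lemma~\ref{lem:cancel}(ii) and (\ref{eq:rule}). For $i=2$, this is the second assertion. Since $df_1\wedge df_3=dg_1\wedge df_3$, the case $i=1$ and (SU6) yield
$$
\deg f_1+\deg f_3\geq e(g_1,f_3)\geq2\deg g_1-\deg g_2+e(g_1,g_2)>\deg g_1+\deg g_3.
$$
As $\deg f_2=\deg g_2$, we get $\deg G<\deg F$.

(ii) Write $\deg g_1=s\delta$ and $\deg g_2=2\delta$. By Lemma~\ref{lem:cancel}(i), we have $\deg f_3>(s-2)\delta$. The automorphism $(g_2,g_1,g_3)$ is tame by (SU1), and is not exceptional by (i). So $\deg f_3>2\delta$ if $s=3$. Thus, for every $s$, we have $\deg f_3>\deg g_2$ and $2\deg f_3>\deg g_1$. Now (SU1), (SU2) and (SU4) force $\alpha_1=\alpha_3=0$. Finally, $f_1=g_1-\alpha_2f_3$ has the same degree as $g_1$ by (SU4).
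\end{pf}

\begin{prop}\label{prop:R}
Let $F$ be an admissible automorphism with $\deg F>|\w|$ which has no reducible component. Then its components can be numbered so that $\deg f_2<\deg f_3\leq\deg f_1$, the degree of $f_1$ is not a multiple of that of $f_2$, and
$$
e(f_2,f_1)=e(f_2,f_3)>\deg f_1.
$$
\end{prop}
\begin{pf}
Apply Theorem~\ref{thm:K} and Lemma~\ref{lem:SU}. We have $f_2=g_2$ and $f_1=g_1-\alpha_2f_3$, where $\alpha_2\neq0$ because $f_3$ is not reducible. Since $e(g_2,f_3)>e(g_2,g_1)$, we get $e(f_2,f_1)=e(f_2,f_3)$. The other assertions follow from Lemma~\ref{lem:SU} and (SU3).
\end{pf}

\section{A descent}\label{sect:descent}

In this section, we give two restrictions on an admissible automorphism $(a,b,c)$ for which $(a,b)$ is reduced and $c$ is minimal.

\begin{lem}\label{lem:sum}
Let $(a,b,c)$ be admissible, with $(a,b)$ reduced and $c$ minimal. If $\bar a$ and $\bar b$ are algebraically dependent, then $\deg c<\deg a+\deg b$.
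\end{lem}
\begin{pf}
Suppose that $\deg c\geq\deg a+\deg b$. Then $(a,c)$ is reduced. Assume that $\bar b=\bar P$ for some $P\in k[a,c]$. If $\mu(P)=0$, then $\bar b\in k[\bar a]$, which is false. If $\mu(P)\geq1$, then Lemma~\ref{lem:cancel}(i) and (\ref{eq:ell}) give $\deg b>\deg c-\deg a$, which is also false. So $b$ is minimal, and by symmetry so is $a$. Proposition~\ref{prop:R} now gives $\deg c<e(a,b)\leq\deg a+\deg b$, a contradiction.
\end{pf}

The following proposition is the key to our argument.

\begin{prop}\label{prop:descent}
There is no admissible automorphism $(a,b,c)$, with $(a,b)$ reduced and $c$ minimal, such that
\begin{equation}\label{eq:T}
\Lambda>\deg c,\qquad\Lambda\neq D,\qquad\Lambda+e(a,b)>2D,
\end{equation}
where $\Lambda=\Lambda(a,b;c)$ and $D=\max\{\deg a,\deg b\}$.
\end{prop}
\begin{pf}
Suppose that there is one, and take one of least degree. Put $M=\Lambda+e(a,b)$. By Lemma~\ref{lem:forms}(i),
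\begin{equation}\label{eq:M}
M=e(a,c)+\deg b=e(b,c)+\deg a>e(a,b)+\deg c.
\end{equation}
In particular, the assumptions are symmetric in $a$ and $b$. Since $M\leq\deg a+\deg b+\deg c$, we also get $e(a,b)<\deg a+\deg b$. Hence, $\bar a$ and $\bar b$ are algebraically dependent, and neither of $\deg a$ and $\deg b$ is a multiple of the other. We may assume that $\deg a<\deg b=D$. From $M>2D$, we obtain
\begin{equation}\label{eq:big}
e(b,c)>e(a,c)>\deg b,\qquad\text{and so}\qquad\deg a+\deg c>\deg b.
\end{equation}
We have $e(a,b)\neq e(a,c)$ since $\Lambda\neq D$, and $e(c,a)\neq e(c,b)$ by (\ref{eq:big}). Thus, no component can play the role of $f_2$ in Proposition~\ref{prop:R}. Therefore, $a$ or $b$ is reducible.

We claim that $\bar a$ or $\bar b$ belongs to $k[\bar c]$. If not, then $(a,c)$ and $(b,c)$ are reduced, because $c$ is minimal. By (\ref{eq:big}) and Lemma~\ref{lem:cancel}(i), we get $\bar a\in k[\bar b,\bar c]$ or $\bar b\in k[\bar a,\bar c]$. In the first case, $\bar a\in k[\bar c]$ since $\deg a<\deg b$. In the second case, $\bar b\in k[\bar c]$ since $\deg b$ is less than $\deg a+\deg c$ and is not a multiple of $\deg a$. This proves the claim.

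Write $\{a,b\}=\{x,y\}$ with $\bar x\approx\bar c^j$. Here $j\geq2$, since $c$ is minimal. If $\bar y$ also belonged to $k[\bar c]$, then $\deg b-\deg a$ would be a positive multiple of $\deg c$, contrary to (\ref{eq:big}). Hence, $(y,c)$ is reduced. By (\ref{eq:M}), we have
$$
e(y,c)=M-\deg x,\qquad\Lambda(y,c;x)=e(a,b)+\deg c-M+\deg x<\deg x.
$$
Let $P\in k[y,c]$ be a best approximation of $x$, and put $\Lambda'=\deg(cP_c)$. Note that $\deg x$ is less than $\deg y+\deg c$ and is not a multiple of $\deg y$. So, if $\mu(P)=0$, then $P\tp\approx c^j$ and $\Lambda'=\deg x$. If $\mu(P)\geq1$, then Lemma~\ref{lem:cancel}(ii) gives $\Lambda'>\deg y+\deg c>\deg x$.

In both cases, $\Lambda(y,c;x-P)=\Lambda'$ by (\ref{eq:rule}). Moreover, $\Lambda'>\deg(x-P)$, and $\Lambda'$ differs from both $\deg y$ and $\deg c$. Finally,
$$
\Lambda'+e(y,c)\geq M>2D\geq2\max\{\deg y,\deg c\}.
$$
Thus, $(y,c,x-P)$ satisfies all the assumptions and has smaller degree than $(a,b,c)$. This is a contradiction.
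\end{pf}

\begin{cor}\label{cor:mu}
Let $(a,b,c)$ be admissible, with $(a,b)$ reduced and $c$ reducible. If both $\deg c$ and $\Lambda(a,b;c)$ are less than $2\max\{\deg a,\deg b\}$, then $\mu(P)=0$ for every best approximation $P$ of $c$.
\end{cor}
\begin{pf}
If $\mu(P)\geq1$, then Lemma~\ref{lem:cancel}(ii), (\ref{eq:ell}) and (\ref{eq:rule}) give
$$
\Lambda(a,b;c-P)\geq2\max\{\deg a,\deg b\}.
$$
Hence, $(a,b,c-P)$ satisfies (\ref{eq:T}), contrary to Proposition~\ref{prop:descent}.
\end{pf}

\section{An inequality for tame automorphisms}\label{sect:main}

We are ready to prove the main theorem. For $\w=(1,1,1)$, it is the inequality (\ref{eq:new}).

\begin{thm}\label{thm:main}
Let $(f,g,z)$ be a tame automorphism of $\kx$ with $\deg f=2\delta$ and $\deg g=3\delta$ for some $\delta\in\Gamma$. Then
$$
\deg\phi>2\delta+\min\{w_1,w_2,w_3\}
$$
for every nonzero $\phi\in k[f,g]$ such that $\bar\phi\notin k[\bar f,\bar g]$.
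\end{thm}
\begin{pf}
Suppose the contrary. Take an exceptional automorphism $(f,g,z)$ of least degree, together with $\phi$. Then $z$ is minimal. All the automorphisms appearing below are tame and have degree at most that of $(f,g,z)$, so they are admissible.

We first normalize $f$ and $g$. Put $\mu=\mu(\phi)$. Since $\mu\geq1$, we have $\bar g^2=\lambda\bar f^3$ with $\lambda\in k^\times$. Multiplying $f$ and $g$ by $\lambda$, we may assume that $\bar g^2=\bar f^3$. By (\ref{eq:K}),
\begin{equation}\label{eq:phi}
2\delta+\ep\geq\deg\phi\geq(\vdeg\phi-6\mu\delta)+\mu\bigl(\delta+e(f,g)\bigr).
\end{equation}
The first summand on the right is a nonnegative multiple of $\delta$, and $e(f,g)\geq2\ep$. Hence, $\mu=1$ and $\vdeg\phi=6\delta$. So, up to a scalar, $\phi$ is the sum of $g^2-f^3$ and a linear combination of $fg$, $f^2$, $g$, $f$ and $1$. We can remove the terms in $fg$, $g$ and $f^2$ by adding an element of $k+kf$ to $g$ and a constant to $f$. Therefore, we may assume that
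\begin{equation}\label{eq:Phi}
\deg\Phi\leq2\delta+\ep,\qquad\text{where }\Phi=g^2-f^3.
\end{equation}

Put $\zeta=\deg z$ and $E=e(f,z)$. From (\ref{eq:phi}), Lemma~\ref{lem:forms}(ii) and $|\w|\geq3\ep$, we obtain
\begin{equation}\label{eq:E}
e(f,g)\leq\delta+\ep<E,\qquad e(g,z)>2\delta.
\end{equation}
In particular, $\Lambda(f,g;z)>3\delta$. So Lemma~\ref{lem:forms}(i) shows that
\begin{equation}\label{eq:gz}
e(g,z)=E+\delta\qquad\text{if }\zeta\leq3\delta.
\end{equation}
Since $z$ is minimal, either $(f,z)$ is reduced, or $\bar f\approx\bar z^r$ for some $r\geq2$. We distinguish three cases.

\medskip\noindent
{\bf Case 1.} {\it The pair $(f,z)$ is reduced.}

We have $e(f,g)\neq e(f,z)$ by (\ref{eq:E}). If $\zeta<2\delta$, then $e(z,f)\neq e(z,g)$ by (\ref{eq:gz}). Hence, $f$ or $g$ is reducible by Proposition~\ref{prop:R}. If $(g,z)$ is not reduced, then $\bar g\in k[\bar z]$. If $(g,z)$ is reduced, then $f$ is minimal. Indeed, otherwise $\deg f<e(g,z)$ and Lemma~\ref{lem:cancel}(i) would give $\bar f\in k[\bar g,\bar z]$, and so $\bar f\in k[\bar z]$. In either case, $g$ is reducible.

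Let $P\in k[f,z]$ be a best approximation of $g$. We have $\deg g<2\deg f$, and $\Lambda(f,z;g)<\zeta$ by (\ref{eq:E}). So $\mu(P)=0$ by Corollary~\ref{cor:mu}. Thus, $P\tp=\lambda z^i+\lambda'fz^j$ with $\lambda,\lambda'\in k$ and $i,j\geq1$. The equality $\bar g=P\tp(\bar f,\bar z)$ shows that $\bar z$ is algebraic over $k(\bar f)$. If $\lambda'\neq0$, then $\delta=j\zeta$ and $\bar f\approx\bar z^{2j}$, which is excluded. Hence, $P\tp\approx z^i$. Here $i\geq2$ since $z$ is minimal, so $\zeta<2\delta$. By (\ref{eq:rule}), we get $\Lambda(f,z;g-P)=3\delta$. As $3\delta+E>4\delta$, the automorphism $(f,z,g-P)$ satisfies (\ref{eq:T}) with $D=2\delta$. This contradicts Proposition~\ref{prop:descent}.

\medskip\noindent
{\bf Case 2.} {\it We have $\bar f\approx\bar z^r$ with $r\geq3$ odd.}

Here $\zeta\leq2\delta/3$, and $(g,z)$ is reduced. Choose $H\in k[z]$ such that $u=f-H$ has least degree, and put $\beta=\deg u$. Then $\bar u\notin k[\bar z]$ and $\beta<2\delta$. Since $\beta+\zeta\geq e(z,u)=E>\delta$, we have $\beta>\zeta/2$. Hence, $(z,u)$ is reduced.

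Consider the automorphism $(z,u,g)$. By (\ref{eq:gz}), we have $\Lambda(z,g;u)=2\delta>\beta$. So Lemma~\ref{lem:forms}(i) gives
$$
e(z,u)=E,\qquad e(z,g)=E+\delta,\qquad e(u,g)=E+3\delta-\zeta.
$$
These are pairwise distinct, so some component is reducible by Proposition~\ref{prop:R}. By Lemma~\ref{lem:cancel}(i), $u$ is minimal, since $\beta<e(z,g)$ and $\bar u\notin k[\bar z,\bar g]$. For the same reason, $z$ is minimal if $(u,g)$ is reduced. If $(u,g)$ is not reduced, then $\bar g\in k[\bar u]$. In either case, $g$ is reducible.

Let $P\in k[z,u]$ be a best approximation of $g$, and put $V=\vdeg P\geq3\delta$. Since $\bar g\notin k[\bar z]$, the polynomial $P\tp$ involves $u$. Hence, $\vdeg P_u=V-\beta$. Moreover, $\bar z$ and $\bar u$ are algebraically dependent, for otherwise $\bar g=P\tp(\bar z,\bar u)$ would be transcendental over $k(\bar z)$.

We show that $\deg P_u>\delta$. Put $\nu=\mu(P_u)$. If $\nu=0$, then $\deg P_u=V-\beta>\delta$. If $\nu\geq1$, then $V-\beta\geq\nu\ell(z,u)\geq2\nu\beta$, and in particular $V\geq3\beta$. Since $\zeta+\beta-E<\beta$, the inequality (\ref{eq:K}) yields
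$$
\deg P_u>V-\beta-\nu\beta\geq\frac{V-\beta}{2}\geq\frac V3\geq\delta.
$$
Now $\Lambda(z,u;g)=\beta+\delta$. By (\ref{eq:rule}) and Lemma~\ref{lem:sum}, it follows that
$$
\Lambda:=\Lambda(z,u;g-P)>\beta+\delta>\beta+\zeta>\deg(g-P).
$$
Also, $\Lambda+E>\beta+2\delta>2\max\{\zeta,\beta\}$. Thus, $(z,u,g-P)$ satisfies (\ref{eq:T}), a contradiction.

\medskip\noindent
{\bf Case 3.} {\it We have $\bar f\approx\bar z^{2m}$ with $m\geq1$.}

Here $\delta=m\zeta$. Put $T=\bar g/\bar f$. Then $\bar f=T^2$, $\bar g=T^3$ and $T\approx\bar z^m$. Choose $H\in k[z]$ such that $f-H$ has least degree. Then $\bar H=T^2$, so there exists $h\in k[z]$ with $\bar h=T$ and $\deg(H-h^2)\leq\delta-\zeta$. On the other hand, $\deg(f-H)\geq E-\zeta>\delta-\zeta$. Define $u$ and $v$ by
\begin{equation}\label{eq:subst}
f=h^2+2u,\qquad g=h^3+3hu+v,
\end{equation}
and put $\beta=\deg u$ and $\gamma=\deg v$. Then $2u$ and $f-H$ have the same highest part, so $\bar u\notin k[\bar z]$. Moreover, $\beta<2\delta$, $\gamma<3\delta$, and $(z,u,v)$ is a tame automorphism. Expanding (\ref{eq:subst}), we find that
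\begin{equation}\label{eq:Q}
\Phi=(h^2+3u)Q+u^3+v^2,\qquad\text{where }Q=2hv-3u^2.
\end{equation}
The polynomial $Q$ is nonconstant. Its differential vanishes on the set $h=u=v=0$, which is nonempty over the algebraic closure of $k$. So $Q$ does not have total degree one, and therefore $\deg Q>\ep$. By (\ref{eq:Phi}) and (\ref{eq:Q}), it follows that
\begin{equation}\label{eq:degQ}
0<\deg Q\leq\max\{3\beta-2\delta,\ 2\gamma-2\delta\}<\max\{2\beta,\ \delta+\gamma\}.
\end{equation}
Thus, the highest parts of $2hv$ and $3u^2$ cancel:
\begin{equation}\label{eq:conic}
2\bar h\bar v=3\bar u^2,\qquad\gamma=2\beta-\delta.
\end{equation}
Then $2\gamma-2\delta<3\beta-2\delta$, so (\ref{eq:degQ}) gives $3\beta>2\delta$. Hence,
\begin{equation}\label{eq:range}
\beta>2\delta/3,\qquad\gamma>\delta/3,\qquad\beta<2\gamma.
\end{equation}
In particular, $2\beta>\zeta$, and so $(z,u)$ is reduced.

Next, we determine the degrees of the $2$-forms of $(z,u,v)$. With respect to these coordinates, the partial derivatives of $\Phi$ are
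$$
\Phi_v=2g,\qquad\Phi_u=6(hv-h^2u-4u^2),\qquad\Phi_z=6h_z(h^2v-hu^2+uv).
$$
By (\ref{eq:conic}), their degrees are $3\delta$, $2\delta+\beta$ and $2\delta+2\beta-\zeta$, respectively. Consider the equalities
$$
dz\wedge d\Phi=\Phi_u\,dz\wedge du+\Phi_v\,dz\wedge dv,\qquad
du\wedge d\Phi=\Phi_z\,du\wedge dz+\Phi_v\,du\wedge dv.
$$
We have (\ref{eq:Phi}) and $e(z,u)=E>\zeta+\ep$. So, in each equality, the left-hand side has smaller degree than the first term on the right. The two terms on the right must therefore have equal degrees. This gives
\begin{equation}\label{eq:three}
e(z,u)+\gamma=e(z,v)+\beta=e(u,v)+\zeta=E+\gamma.
\end{equation}
We now show in four steps that no component of $(z,u,v)$ is reducible.

\smallskip
{\it Step 1: $v$ is minimal.} Otherwise, let $P\in k[z,u]$ be a best approximation of $v$. By (\ref{eq:three}), we have $\Lambda(z,u;v)=\gamma<2\beta$. Hence, $\mu(P)=0$ by Corollary~\ref{cor:mu}, and $P\tp=\lambda z^i+\lambda'uz^j$ with $\lambda,\lambda'\in k$. Substituting $\bar v=P\tp(\bar z,\bar u)$ into (\ref{eq:conic}), we see that $\bar u$ is algebraic over $k(\bar z)$. So $\beta$ is not a multiple of $\zeta$. Neither is $\gamma-\beta=\beta-\delta$, whence $\lambda'=0$ and $\gamma\neq\beta$. Thus, $P\tp\approx z^i$ and $2\beta=(m+i)\zeta\geq2\zeta$. By (\ref{eq:rule}), we get $\Lambda(z,u;v-P)=\gamma$. Since $\gamma+E>2\beta$, the automorphism $(z,u,v-P)$ satisfies (\ref{eq:T}) with $D=\beta$, a contradiction.

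By Step 1 and $\beta<2\gamma$, the pair $(u,v)$ is reduced.

\smallskip
{\it Step 2: $(z,v)$ is reduced.} Otherwise, $\bar z\approx\bar v^j$ with $j\geq2$ by Step 1. Since $\gamma>\delta/3$, we must have $j=2$ and $m=1$. Thus,
$$
\zeta=\delta,\qquad\beta=3\delta/4,\qquad\gamma=\delta/2.
$$
Let $P\in k[v,u]$ be a best approximation of $z$. By (\ref{eq:three}), we have $\Lambda(v,u;z)=\zeta<2\beta$. Hence, $\mu(P)=0$ by Corollary~\ref{cor:mu}, and $P\tp\approx v^2$. By (\ref{eq:rule}), we get $\Lambda(v,u;z-P)=\zeta$. Since $\zeta+e(u,v)=E+\gamma>2\beta$, the automorphism $(v,u,z-P)$ satisfies (\ref{eq:T}) with $D=\beta$, a contradiction.

\smallskip
{\it Step 3: $u$ is minimal.} We have $e(z,v)=E+\beta-\delta>\beta$. If $u$ is reducible, then $\bar u\in k[\bar z,\bar v]$ by Step 2 and Lemma~\ref{lem:cancel}(i). Since $\beta<e(z,v)\leq\zeta+\gamma$ and $\beta<2\gamma$, this means that $\bar u=\lambda\bar z^i+\lambda'\bar v$ with $\lambda,\lambda'\in k$. Here $\lambda'\neq0$ because $\bar u\notin k[\bar z]$. This contradicts Step 1.

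\smallskip
{\it Step 4: $z$ is minimal.} Suppose that $\bar z=\bar P$ for some $P\in k[u,v]$.

First, assume that $\mu(P)=0$. By (\ref{eq:range}) and $\zeta\leq\delta$, only the monomials $u$, $v$ and $v^2$ can appear in $P\tp$, and $v^2$ has larger degree than the other two. So either $\bar z\approx\bar v^2$, or $\bar z$ is a linear combination of $\bar u$ and $\bar v$. The former contradicts Step 2. The latter contradicts Step 1 or $\bar u\notin k[\bar z]$.

Next, assume that $\mu(P)\geq1$. By Lemma~\ref{lem:cancel}(i) and (\ref{eq:three}),
$$
\zeta\geq\ell(u,v)-\beta+E-\zeta>\ell(u,v)-\beta.
$$
Now $\ell(u,v)$ is a multiple of $\beta$ which is at least $2\beta$, while $\zeta<2\beta$. Hence, $\ell(u,v)=2\beta$ and $\zeta>\beta$. The inequality implies that $m=1$ by (\ref{eq:range}). The equality means that $\bar u^2\approx\bar v^q$ for some odd $q\geq3$, and $q=3$ since $\beta<2\gamma$. Then (\ref{eq:conic}) gives $\bar z\approx\bar v^2$, which contradicts Step 2.

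\smallskip
By (\ref{eq:conic}), the degree of $(z,u,v)$ exceeds $|\w|$, so Proposition~\ref{prop:R} applies. In view of (\ref{eq:three}), it says that two of $\zeta,\beta,\gamma$ are equal, and that their common value is larger than the third and is not a multiple of it. If $m=1$, then $\zeta+\gamma=2\beta$, so all three are equal, which is impossible. If $m\geq2$, then $\zeta<\beta$ by (\ref{eq:range}), so the equal ones are $\beta$ and $\gamma$. But then $\beta=\delta$ is a multiple of $\zeta$. This contradiction finishes Case 3, and proves the theorem.
\end{pf}

The bound is attained for the total degree. For $j\geq1$, define $f$ and $g$ by (\ref{eq:subst}), where
$$
h=x_3+2x_1^jx_2+x_1^{2j+1},\qquad u=x_2+x_1^{j+1},\qquad v=\tfrac32x_1.
$$
Then $(f,g,h)$ is tame, with $\bar f=x_1^{2n}$ and $\bar g=x_1^{3n}$ for $n=2j+1$. We have $Q=3(x_1x_3-x_2^2)$. By (\ref{eq:Q}), the highest part of $g^2-f^3$ is $x_1^{2n}Q$. It has degree $2n+2$ and does not belong to $k[\bar f,\bar g]$. For $j=1$, this is essentially the example of Shestakov-Umirbaev~\cite{SU2}.

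\section{Reductions of types II and III}\label{sect:appl}

By Theorem~\ref{thm:main}, every tame automorphism is admissible. This gives the following sharpening of Theorem~\ref{thm:K}, valid for every $\w$ with positive entries.

\begin{thm}\label{thm:reduction}
Let $F$ be a tame automorphism of $\kx$.

{\rm (i)} If $F$ and $G$ satisfy the Shestakov-Umirbaev condition, then $g_2=f_2$, $g_1\in f_1+kf_3$, and $\deg f_2<\deg f_3\leq\deg f_1=\deg g_1$.

{\rm (ii)} If $\deg F>|\w|$, then, after a permutation of the components, there exists $\alpha\in k$ such that $(f_1+\alpha f_3,f_2,f_3)$ has the same multidegree as $F$ and admits an elementary reduction.

{\rm (iii)} $F$ can be transformed into an automorphism of degree $|\w|$ by elementary operations, none of which raises the degree of any component.
\end{thm}
\begin{pf}
Part (i) is Lemma~\ref{lem:SU}(ii). Part (ii) follows from (i) and Theorem~\ref{thm:K}. Since the degrees are well-ordered, repeated use of (ii) gives (iii).
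\end{pf}

In the rest of this section, $\deg$ is the total degree. We recall the part of the definitions in~\cite{SU2} which we need. Assume that $F$ admits a reduction of type II, III or IV. Then, after a permutation of the components, there exist polynomials
$$
g_1=f_1-\alpha_1f_3,\qquad g_2=f_2-\alpha_2f_3-\alpha_3f_3^2,\qquad g_3=\sigma f_3+\phi
$$
with $\deg g_1=\deg f_1=2n$ and $\deg g_2=3n$, where $\alpha_i\in k$, $\sigma\in k^\times$ and $\phi\in k[g_1,g_2]$. For type II, it is required that $\deg g_3<\deg f_3\leq2n$, and that $\bar f_1$ and $\bar f_3$ be linearly independent. For types III and IV, it is required that $\phi\notin k$, and that $f_3$ and $g_3$ have degree at most $3n/2$.

\begin{cor}\label{cor:types}
No tame automorphism of $\kx$ admits a reduction of type II or III.
\end{cor}
\begin{pf}
Suppose that a tame $F$ admits one. Then $(g_1,g_2,f_3)$ is tame, and $0<\deg\phi\leq2n$. By Theorem~\ref{thm:main}, we have $\bar\phi\in k[\bar g_1,\bar g_2]$. Hence, $\bar\phi\approx\bar g_1$ and $\deg\phi=2n$. This is impossible for type III, where $\deg\phi\leq3n/2$. For type II, it gives $\bar f_3\approx\bar\phi\approx\bar g_1=\bar f_1-\alpha_1\bar f_3$, contrary to the linear independence of $\bar f_1$ and $\bar f_3$.
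\end{pf}

The same argument recovers Kuroda's result~\cite{K3} on type IV. Thus, type I is the only one of the four types which occurs for tame automorphisms. We end with the application to multidegrees.

\begin{cor}
No tame automorphism of $\kx$ has multidegree $(4,5,6)$.
\end{cor}
\begin{pf}
Suppose that there is one. By Theorem~\ref{thm:reduction}(ii), we may assume that it has a reducible component $c$. Let $a$ and $b$ be the other components, and take $P\in k[a,b]$ with $\bar P=\bar c$. None of $4$, $5$ and $6$ lies in the semigroup generated by the other two. So $(a,b)$ is reduced and $\bar P\notin k[\bar a,\bar b]$. If $\deg c=4$ or $\deg c=6$, then Lemma~\ref{lem:cancel}(i) gives $\deg P>19$ or $\deg P>11$, respectively. If $\deg c=5$, then Theorem~\ref{thm:main} gives $\deg P\geq6$. Each case contradicts $\deg P=\deg c$.
\end{pf}

\end{document}
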